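# Multi-locus sampling distributions are NP-hard, even for two sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-locus sampling distribution of the coalescent with recombination can be recovered exactly from its expansion in inverse powers of the recombination rate $\rho$. We determine how much of this approach survives for many loci. First, we prove that every finite-alleles sampling probability has modulus at most one on the half-plane $\operatorname{Re}\rho\ge0$, and deduce that polynomially many coefficients determine it to exponential accuracy for all $\rho\ge0$. Second, we prove that evaluating it is NP-hard for every fixed sample size $n\ge2$, every irreducible mutation model, every positive mutation rate and every interval of recombination rates. So is computing the coefficients. If $\rho$ is unrestricted, it is NP-hard even to approximate the probability of two sequences of length $L$ within a factor $\exp(L^\beta)$, for some $\beta>0$. The same inapproximability holds with all rates fixed, on a chromosome with recombination hotspots and four mutation rates.

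## 1. Introduction

Likelihood-based inference in population genetics rests on the sampling distribution, the probability that sequences drawn from a population have the observed types. With recombination, this probability is an integral over ancestral recombination graphs. It has been estimated by Monte Carlo methods [Griffiths and Marjoram (1996), Fearnhead and Donnelly (2001)], which become very expensive for long sequences. Genome-scale work therefore replaces the model by the sequentially Markov coalescent (SMC) of McVean and Cardin (2005). This is done even for the two sequences of a single diploid individual [Li and Durbin (2011)].

An analytic alternative was developed by Jenkins and Song (2009, 2012). For a two-locus sample $\mathbf n$, they studied the expansion
$$q(\mathbf n\mid\rho)=q_0(\mathbf n)+\frac{q_1(\mathbf n)}{\rho}+\frac{q_2(\mathbf n)}{\rho^2}+\cdots.\tag{1.1}$$
They gave an algorithm for its coefficients and showed that a Padé approximant of finite order equals $q(\mathbf n\mid\rho)$ for every $\rho$. For any number $L$ of loci, Bhaskar and Song (2012) found $q_0$ and $q_1$ in closed form; see also Alberti (2023). This work raises the following questions.

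1. For general $L$, how many terms of (1.1) are needed to determine the sampling probability accurately at every $\rho$?
2. Is there a formula or algorithm that evaluates it in time polynomial in $L$, at least for small samples?
3. If not, can it be approximated in polynomial time, or can genealogies be sampled from the posterior?

We show that a number of terms polynomial in the size of the data and the number of digits required is enough (Theorem 3.2). The reason is a bound on $q$ for complex $\rho$ that is uniform in the sample (Theorem 3.1). Under the usual complexity assumptions, the other two questions have negative answers in the worst case, already for $n=2$ (Theorems 4.1, 4.2 and 5.1, and Corollary 4.1). Since the case $n=1$ is a product formula, the threshold in sample size is sharp.

The closest hardness results that we know concern minimum recombination histories [Wang, Zhang and Zhang (2001), Bordewich and Semple (2007)], pedigree likelihoods [Piccolboni and Gusfield (2003)] and maximum likelihood phylogenies [Roch (2006)]. All of them let the number of sequences or individuals grow. With two sequences there is only one tree topology, so the difficulty must come from elsewhere.

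It comes from the non-Markovian dependence along the genome described by Wiuf and Hein (1999). Distant segments can coalesce in the same ancestor. When the data locate coalescence times precisely, each additional ancestor costs a small factor in probability, so the likelihood favors histories that explain all segments with few ancestors. Finding such histories is a covering problem. The SMC removes precisely this sharing of ancestors.

Section 2 fixes notation. Section 3 treats analytic continuation in $\rho$. Section 4 gives the hardness results for a homogeneous chromosome, and Section 5 incorporates hotspots. Section 6 states what remains open, and the proofs are collected in Section 7.

## 2. Notation and review of earlier work

We write $[k]=\{1,\dots,k\}$.

### 2.1. Multi-locus sampling distribution

There are $L$ loci, which we call *sites*, each with $K\ge2$ alleles. Site $\ell$ mutates at rate $\theta_\ell/2$ according to an irreducible stochastic matrix $\mathbf P$ with stationary distribution $\pi$. The *gap* between sites $\ell$ and $\ell+1$ has recombination parameter $\rho_\ell$.

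The ancestral process [Hudson (1983)] starts from $n$ lineages, each carrying all sites, and runs backward in time.

- Each pair of lineages *merges* at rate $1$ into a lineage carrying the union of their sites.
- A lineage carrying sites on both sides of gap $\ell$ *splits* there at rate $\rho_\ell/2$.
- A site is deleted once only one lineage carries it. Empty lineages are deleted.

This produces a tree at each site. Given the trees, the sites mutate independently, with root alleles drawn from $\pi$. We denote by $q(\mathbf n)$ the probability of an ordered sample $\mathbf n$.

The model is *homogeneous* if $\theta_\ell=\theta$ and $\rho_\ell=\rho$ for all $\ell$, and we then write $q(\mathbf n\mid\rho)$. Samples are fully specified unless stated otherwise. A site unspecified in every sequence can be removed without changing $q$, provided the parameters of its two gaps are added.

### 2.2. Asymptotic sampling formula

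In the homogeneous model, $q(\mathbf n\mid\rho)$ solves a finite linear system with coefficients affine in $\rho$. It is therefore a rational function, and (1.1) is its Taylor series at infinity [Jenkins and Song (2012), Lemma 4.1; Bhaskar and Song (2012), Section 3]. For two loci with a fixed number of alleles the system has size polynomial in $n$. Its size grows at least exponentially with $L$.

### 2.3. Computational conventions

Throughout, $\mathbf P$ and $\theta>0$ are fixed and rational. Sequences are written out in full, and $\rho$ is a rational number given in binary. To compute a number *to $b$ bits* is to approximate it within $2^{-b}$, with $b$ given in unary. NP-hardness refers to polynomial-time Turing reductions.

Let $\tau(G)$ be the least size of a vertex cover of a graph $G$. We use the following consequence of the PCP theorem.

**Theorem 2.1** [Papadimitriou and Yannakakis (1991), Arora et al. (1998), Alimonti and Kann (2000)]. *There is $\delta_0>0$ for which the following is NP-hard: given an integer $k$ and a graph $G$ with $N$ vertices and maximum degree at most three, distinguish $\tau(G)\le k$ from $\tau(G)\ge k+\delta_0N$.*

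## 3. Analytic continuation in the recombination rate

In this section the model is homogeneous and $n$ is arbitrary. Put
$$Q=\lceil(1+\theta)n^2L^2\rceil,\qquad\Lambda=30Q^4.$$

**Theorem 3.1.** *For every sample $\mathbf n$ and complex $\rho$,*

(i) *$|q(\mathbf n\mid\rho)|\le1$ if $\operatorname{Re}\rho\ge0$;*

(ii) *$|q(\mathbf n\mid\rho)|\le2$ if $|\rho|\le1/\Lambda$ or $|\rho|\ge\Lambda$.*

In particular, all poles lie in the left half-plane, and (1.1) converges for $\rho>\Lambda$.

The proof of (i), in Section 7.1, uses the fact that the ancestry of an entire finite population is Markov along the genome, although that of a sample is not. The same fact underlies the pedigree algorithm of Lander and Green (1987). In our setting the transition operator is the noise operator of a product space [O'Donnell (2014)], which remains a contraction for complex $\rho$.

**Theorem 3.2.** *Fix a nonempty open interval $\mathcal I\subset(0,\infty)$ and a rational $\rho_0>0$. Given $\mathbf n$, a rational $\rho\ge0$ and $b$, one can compute $q(\mathbf n\mid\rho)$ to $b$ bits in polynomial time from any one of the following:*

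(i) *the coefficients $q_0(\mathbf n),\dots,q_M(\mathbf n)$;*

(ii) *the values $q(\mathbf n\mid\rho')$ at $M$ suitable rational points $\rho'\in\mathcal I$;*

(iii) *the values $q(\mathbf n\mid g\rho_0)$ for $g\in[M]$.*

*Both $M$ and the number of bits needed for these quantities are polynomial in $n$, $L$ and $b$.*

Part (i) is a quantitative multi-locus counterpart of Theorem 4.1 of Jenkins and Song (2012). The proof uses a classical interpolation estimate; compare Demanet and Townsend (2019). We will use the theorem to transfer hardness between parameter values, in the manner of the interpolation reductions of Valiant (1979).

## 4. Hardness for a homogeneous chromosome

### 4.1. Main results

**Theorem 4.1.** *Fix $n\ge2$. There is $\beta>0$ such that it is NP-hard, given $\mathbf n$ and $\rho$, to approximate $q(\mathbf n\mid\rho)$ within a factor $\exp(L^\beta)$.*

The reduction uses an exponentially small $\rho$. For exact evaluation, Theorem 3.2 removes this restriction.

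**Theorem 4.2.** *Fix $n\ge2$, a nonempty open interval $\mathcal I\subset(0,\infty)$ and a rational $\rho_0>0$. Each of the following is NP-hard to compute to $b$ bits:*

(i) *the coefficient $q_M(\mathbf n)$, with $M$ given in unary;*

(ii) *$q(\mathbf n\mid\rho)$, for $\rho\in\mathcal I$;*

(iii) *$q(\mathbf n\mid\rho_0)$, if some sites may be unspecified.*

Unless $\mathrm P=\mathrm{NP}$, therefore, no exact multi-locus sampling formula can be evaluated in polynomial time, however loosely the loci are linked.

For $n=2$, let $T_\ell$ be the coalescence time at site $\ell$.

**Corollary 4.1.** *Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm can, for every pair of sequences and every $\rho$, sample $(T_1,\dots,T_L)$ within total variation distance $1/2$ of the posterior. This holds even if times are rounded to multiples of $1/L$.*

The rest of this section describes the reduction.

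### 4.2. Samples of size two

Label the alleles so that $P_{12}>0$. For $y\in\{0,1\}^L$, let the first sequence have allele $1+y_\ell$ at site $\ell$, and let the second have allele $1$ everywhere. Let $p_0(t)$ and $p_1(t)$ be the probabilities of the allele pairs $(1,1)$ and $(2,1)$ at a site with coalescence time $t$. Then
$$q=\mathbb E[\Phi(T)],\qquad\Phi(T)=\prod_{\ell=1}^Lp_{y_\ell}(T_\ell).$$
A stretch with a common time $t$ and a proportion $a$ of ones has log-likelihood per site
$$\lambda_a(t)=a\log p_1(t)+(1-a)\log p_0(t).$$

**Lemma 4.1.** *There are $a_*\in(0,1)$ and an analytic function $t(\cdot)$ on $(0,a_*)$, with positive derivative, such that for every $a\in(0,a_*)$: $\lambda_a$ increases on $(0,t(a)]$; its maximum over $(0,\infty]$ is attained only at $t(a)$; and $\lambda_a''(t(a))<0$.*

Fix a rational $a_0\in(0,a_*/2)$, and put
$$t_0=t(a_0),\qquad D(a,t)=\lambda_a(t(a))-\lambda_a(t).$$
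Taylor's theorem and compactness give constants $\kappa,\kappa_0>0$ such that, for $a$ near $a_0$ and all $t>0$,
$$D(a,t)\ge\kappa\min\{1,(t-t(a))^2\},\tag{4.1}$$
and
$$D(a,t(a'))\sim\kappa_0(a-a')^2\qquad\text{as }a,a'\to a_0.\tag{4.2}$$
Since $\lambda_a$ is affine in $a$, numbers $z_i$ with weights $x_i$ and weighted mean $\bar z$ satisfy the *pooling identity*
$$\sum_ix_iD(z_i,t)=\sum_ix_iD(z_i,t(\bar z))+\Big(\sum_ix_i\Big)D(\bar z,t).\tag{4.3}$$

The next lemma bounds the prior from both sides. Each prescribed time window of width $s$ costs one factor of $s$, however many segments use it.

**Lemma 4.2.** *Let $n=2$.*

(a) *In the homogeneous model with $L\rho\le1$, fix a set $S$ of gaps and $j\ge0$ disjoint time intervals of length at most $s$. The probability that there are exactly $k$ splits, all in $S$, and that each interval contains some $T_\ell$, is at most*
$$(4|S|\rho)^k\{2(k+2)^3s\}^j.$$

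(b) *In the general model, suppose there are exactly two lineages at time $t$. Let $k$ gaps, each with parameter $\rho$, divide the undeleted sites into $k+1$ nonempty segments. Label the segments from $\{0,1,\dots,j\}$, using every positive label. Let $J_1,\dots,J_j\subset[t+w,t+2w]$ be disjoint intervals of length $s$, where $w\le1$. With conditional probability at least*
$$\Big(\frac\rho2\Big)^k\frac{w^{2k}}{(2k)!}\,s^j\exp\Big\{-2w(k+2)\Big(k+2+\sum_\ell\rho_\ell\Big)\Big\},$$
*the sites with each label $i\ge1$ coalesce at one common time in $J_i$, and the sites with label $0$, if any, are carried by exactly two lineages at time $t+2w$.*

### 4.3. The key construction

Let $G=([N],E)$ have maximum degree at most three. Put $m=N^C$, where $C\ge30$ is an integer constant chosen later. From now on $N$ is sufficiently large in terms of $C$, and **implied constants do not depend on $C$ or $G$**.

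For each vertex $u$, define three levels
$$a_u=a_0+(N+u)N^{-4},\qquad a_u^\pm=a_u\pm\delta,\qquad\text{where }\delta=N^{-6}.$$
A *block* is an interval with a level and a length. We use three kinds of component.

- A *spacer* is a block of level $a_0$ and length $N^{10}$.
- Each vertex $u$ has two *anchors*, of levels $a_u^-$ and $a_u^+$ and length $N^{10}$.
- Each edge $\{u,v\}$ with $u<v$ has a *gadget* of three consecutive blocks:

| Block | $A$ | $X$ | $B$ |
|---|---|---|---|
| Level | $a_u^-$ | $z$ | $a_v^+$ |
| Length | $x(z-a_u)/\delta$ | $x$ | $x(a_v-z)/\delta$ |

The mean level of $A\cup X$ is then $a_u$, and that of $X\cup B$ is $a_v$. We choose $z\in(a_u,a_v)$ and $x>0$ so that the two ways of pooling have equal cost:
$$|A|D(a_u^-,t(a_u))+xD(z,t(a_u))=1=xD(z,t(a_v))+|B|D(a_v^+,t(a_v)).\tag{4.4}$$
To see that this is possible, divide the two outer expressions by $x$. Their difference is affine in $z$, negative at $a_u$ and positive at $a_v$. This determines $z$, and then $x$.

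Write $d=a_v-a_u\in[N^{-4},N^{-3}]$. By (4.2), $(z-a_u)(z-a_u+\delta)\sim(a_v-z)(a_v-z+\delta)$. Hence
$$z-a_u\sim d/2,\qquad x\asymp d^{-2},\qquad|A|\asymp|B|\asymp(d\delta)^{-1}.\tag{4.5}$$

Arrange the anchors and gadgets in a row, with a spacer between consecutive ones and at both ends. Lengthen the last spacer by less than one so that the total length $H$ makes $L=mH$ an integer. Every block has length at least one, and $H\le N^{12}$. Let $\varphi$ be the resulting level function on $[0,H]$. The *cost* of a positive step function $T$ is
$$\mathcal C(T)=\int_0^HD(\varphi(\xi),T(\xi))\,d\xi.$$

An *orientation* $\omega$ selects an endpoint $\omega(e)$ of every edge, so its image $\omega(E)$ is a vertex cover. Define $T^\omega=t(\varphi)$, with the following exception in the gadget of each edge $e=\{u,v\}$:

- if $\omega(e)=u$, then $T^\omega=t(a_u)$ on $A\cup X$;
- if $\omega(e)=v$, then $T^\omega=t(a_v)$ on $X\cup B$.

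Every $T^\omega$ has cost $|E|$ and exactly $k_0=4N+3|E|$ jumps. Its number of distinct values is
$$j(\omega)=2N+1+|\omega(E)|,$$
and these values are separated by at least a constant multiple of $\delta$. When each jump is charged $2$, the functions $T^\omega$ are the only minimizers, in the following quantitative sense.

**Lemma 4.3.** *Let $T$ be a positive step function with at most $k$ jumps.*

(a) *$\mathcal C(T)+2k\ge|E|+2k_0+|k-k_0|$.*

(b) *Suppose $k=k_0$ and $\mathcal C(T)\le|E|+\eta$, where $0<\eta\le N^{-26}$. Then $T$ has exactly $k_0$ jumps. For some $\omega$, its successive jump positions are within $2N^{25}\eta$ of those of $T^\omega$, and its successive values are within $O(\eta^{1/2})$ of those of $T^\omega$.*

Finally, choose a rational $\rho\in[e^{-2m},2e^{-2m}]$ with $O(m)$ bits, and a string $y$ such that
$$\Big|\sum_{i\le\ell}y_i-m\int_0^{\ell/m}\varphi\Big|\le2\qquad\text{for all }\ell\in[L].\tag{4.6}$$
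Such a string is obtained greedily, by setting $y_\ell=1$ when the running sum is below an approximation of the target accurate to $1/2$. Put
$$Z=m\int_0^H\lambda_{\varphi(\xi)}(t(\varphi(\xi)))\,d\xi,\qquad W=\exp\{Z-m(|E|+2k_0)\}.$$
The levels and lengths are needed only to inverse-polynomial accuracy, which matrix exponentiation and bisection provide. So $y$ and $\rho$, and $\log W$ to within $1$, are computable in time polynomial in $N$.

**Proposition 4.1.** *For this pair of sequences,*
$$\log q=\log W-\frac{2N+1+\tau(G)}2\log m+O(N\log N).$$

Sontag and Roy (2011) used a related effect, a prior preference for few components, to prove hardness of inference in topic models.

## 5. Incorporating recombination hotspots

We now allow recombination to be concentrated in hotspots and the mutation rate to vary among sites. No small or input-dependent rate is then needed.

**Theorem 5.1.** *Fix $n\ge2$ and any rational $\rho>0$. There are a rational $\varepsilon\in(0,1)$ and $\beta>0$ such that approximating $q(\mathbf n)$ within a factor $\exp(L^\beta)$ is NP-hard on inputs with*
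$$\rho_\ell\in\{0,\rho\},\qquad\theta_\ell\in\{\theta,\theta\varepsilon,\theta\varepsilon^2,\theta\varepsilon^3\}.$$

The reason is that a nonrecombining block with two mutation rates can have two equally likely coalescence times.

**Lemma 5.1.** *For every sufficiently small $\varepsilon>0$, there are $\kappa_\varepsilon>0$ and a neighborhood of $(t_0,t_0/\varepsilon)$ with the following property. For each $(s,s')$ in this neighborhood, there are $a,a'\in(0,1)$ and $\gamma>0$ such that $F(t)=\lambda_a(t)+\gamma\lambda_{a'}(\varepsilon t)$ satisfies $F(s)=F(s')$ and*
$$F(s)-F(t)\ge\kappa_\varepsilon\min\{1,(t-s)^2,(t-s')^2\}\qquad\text{for all }t>0.$$
*The parameters are obtained from a nonsingular linear system that depends smoothly on $(s,s')$.*

## 6. Scope of the results

If unlinked chromosomes are allowed, the exponent $\beta$ in Theorems 4.1 and 5.1 can be any number below one. Indeed, $r$ unlinked copies of an instance have probability $q^r$, and $r$ may be any fixed power of $L$.

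Our results concern worst-case data. They do not exclude an efficient algorithm for data drawn from the model. For a homogeneous chromosome with $\rho$ confined to a compact subinterval of $(0,\infty)$, we prove hardness only of high-precision evaluation; approximation within a constant factor remains open there. We also do not prove that exact evaluation is #P-hard. Finally, the polynomials in Theorem 3.2 have high degree, and we do not propose it as a numerical method.

## 7. Proofs

### 7.1. Proof of Theorem 3.1

For $n=1$ the probability does not depend on $\rho$, so assume $n\ge2$.

(i) For an integer $\nu\ge n$, let $\Omega$ be the set of maps $F:[\nu]\times[\nu^2]\to[\nu]$, with the uniform measure. Regard $F(i,g)$ as the parent of individual $i$ of the generation $g-1$ steps before the present. Tracing back individuals $1,\dots,n$ gives a tree, with time measured in units of $\nu$ generations. Lines still separate after $\nu^2$ generations are joined at that time. Let $f_\ell(F)\in[0,1]$ be the probability of the data at site $\ell$ given this tree.

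Let $\Pi_x$ be the orthogonal projection on $L^2(\Omega)$ that averages over coordinate $x$. Define
$$\mathcal T_\rho=\prod_x\{\Pi_x+e^{-\rho/(2\nu)}(I-\Pi_x)\},\qquad q^{(\nu)}(\rho)=\int_\Omega f_1\mathcal T_\rho\big(f_2\mathcal T_\rho(\cdots\mathcal T_\rho f_L)\big).$$
If $\operatorname{Re}\rho\ge0$, each factor of $\mathcal T_\rho$ has norm at most one. So does multiplication by $f_\ell$. Thus $q^{(\nu)}$ is entire, and $|q^{(\nu)}|\le1$ on the half-plane.

For real $\rho>0$, we have $q^{(\nu)}(\rho)=\mathbb E\prod_\ell f_\ell(F_\ell)$. Here $F_1$ is uniform, and $F_{\ell+1}$ is obtained from $F_\ell$ by resampling each coordinate independently with probability $1-e^{-\rho/(2\nu)}$. The vectors $(F_1(x),\dots,F_L(x))$ are independent and identically distributed over $x$.

Group the pairs (sequence, site) according to their ancestor $g$ generations ago. This gives a Markov chain in $g$ on the partitions of $[n]\times[L]$. In one step:

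- two given classes merge with probability $\nu^{-1}+O(\nu^{-2})$;
- a given class splits at a given gap within its span with probability $\rho/(2\nu)+O(\nu^{-2})$;
- all other changes have probability $O(\nu^{-2})$.

As $\nu\to\infty$, the jump chain and rescaled holding times therefore converge to those of the process of Section 2.1 without deletions. Deletions do not affect the law of the trees, and the probability of the data is a bounded continuous function of the pairwise coalescence times. Hence $q^{(\nu)}(\rho)\to q(\mathbf n\mid\rho)$ for $\rho>0$.

By Vitali's theorem, $q^{(\nu)}$ converges on the open half-plane to a holomorphic function of modulus at most one. The limit agrees with the rational function $q$, and the bound extends to the boundary by continuity.

(ii) Include mutation events in the ancestral process, at rate $\theta/2$ for each site on each lineage. Let $h$ denote the complete ordered list of events, without their times, and let $|h|$ be its length. For $\rho\ge0$,
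$$q(\mathbf n\mid\rho)=\sum_hV(h)\,p_h(\rho),\tag{7.1}$$
where $p_h(\rho)$ is the probability of $h$, and $V(h)\in[0,1]$ does not depend on $\rho$.

In a nonterminal state the total rate is $r_0+\rho r_1/2$, where $1\le r_0\le Q$ and $r_1\in\{0,\dots,Q\}$. The function $p_h(\rho)$ is a monomial divided by the product of these total rates along $h$. In either region of (ii), the smaller of $r_0$ and $|\rho|r_1/2$ is at most $x=2Q/\Lambda$ times the larger. Consequently
$$|p_h(\rho)|\le\Big(\frac{1+x}{1-x}\Big)^{|h|}p_h(|\rho|)\le e^{3x|h|}p_h(|\rho|).$$

There are never more than $nL\le Q$ lineages, so fewer than $Q$ splits occur consecutively. Each event other than a split is, with conditional probability at least $1/Q$, a merger of two lineages with a site in common. At most $Q$ such mergers can occur. Thus $|h|$ is stochastically dominated by $Q(Y_1+\dots+Y_Q)$, where the $Y_i$ are independent geometric variables with mean $Q$.

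For $0\le uQ\le1/2$, we have $\mathbb Ee^{uY_1}\le e^u/(1-uQ)\le e^{3uQ}$. Taking $u=3xQ$ gives
$$\sum_h|p_h(\rho)|\le e^{18Q^4/\Lambda}<2.$$
The partial sums of (7.1) are therefore holomorphic and bounded by $2$ in both regions. They converge to $q$ at positive real points, and Vitali's theorem completes the proof. ∎

### 7.2. Proof of Theorem 3.2

Let $f$ be holomorphic with $|f|\le2$ on the unit disc, and let $\mu\ge2$. Take real nodes $\zeta_0,\dots,\zeta_d$ with $|\zeta_i|\le1/(4\mu)$, at least $\sigma$ apart. Let $p$ be the polynomial of degree at most $d$ that interpolates values within $\epsilon$ of the $f(\zeta_i)$. We claim that, for $|\zeta|\le1-1/\mu$,
$$|f(\zeta)-p(\zeta)|\le2\mu e^{-d/(2\mu)}+(d+1)(2/\sigma)^d\epsilon.\tag{7.2}$$
For exact values, Hermite's formula gives the error as
$$\frac1{2\pi i}\oint\frac{f(z)}{z-\zeta}\prod_{i=0}^d\frac{\zeta-\zeta_i}{z-\zeta_i}\,dz.$$
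Let the contour tend to the unit circle. Each ratio then has modulus at most $(4\mu-3)/(4\mu-1)\le1-1/(2\mu)$, which gives the first term. Lagrange's formula gives the second.

So if $\mu$ and $\log(1/\sigma)$ are polynomially bounded, then $b$ bits of $f(\zeta)$ can be computed from polynomially many bits at $O(\mu(b+\log\mu))$ nodes. Unless stated otherwise we use equally spaced rational nodes.

By Theorem 3.1, (7.2) applies to $q$ as a function of each of the variables
$$\zeta^{(1)}=\frac{r-\rho}{r+\rho}\ \ (r>0),\qquad\zeta^{(2)}=2\Lambda\rho-\frac12,\qquad\zeta^{(3)}=\frac{2\Lambda}\rho-\frac12,\qquad\zeta^{(4)}=\frac\Lambda\rho.$$
It suffices to evaluate $q$ on $\mathcal I_0=[1/(8\Lambda),8\Lambda]$. Indeed, with $\mu=2$, the variables $\zeta^{(2)}$ and $\zeta^{(3)}$ have their nodes in $\mathcal I_0$ and reach $[0,1/(2\Lambda)]$ and $[2\Lambda,\infty)$, respectively.

In case (ii), use $\zeta^{(1)}$ with a rational $r\in\mathcal I$. If $\mu$ is a sufficiently large constant multiple of $\Lambda$, the nodes lie in $\mathcal I$ and (7.2) covers $\mathcal I_0$.

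In the other cases we first evaluate $q$ on $[2\Lambda,\infty)$. In case (i), Cauchy's estimate gives $|q_j|\le2\Lambda^j$, so truncating (1.1) at order $M$ has error at most $2^{1-M}$ there. In case (iii), use $\zeta^{(4)}$ with $\mu=2$, taking the nodes given by the first $d+1$ integers $g\ge8\Lambda/\rho_0$. We then reach $\mathcal I_0$ by using $\zeta^{(1)}$ with $r=4\Lambda$ and $\mu=32\Lambda^2$.

At most three polynomial-time steps are composed. ∎

### 7.3. Proof of Lemma 4.1

With $M_t=\exp\{t\theta(\mathbf P-I)/2\}$, we have $p_y(t)=\sum_i\pi_iM_t(i,1+y)M_t(i,1)$. Both functions are analytic, are positive for $t>0$, and converge exponentially fast to positive limits. Also $p_0+p_1\le\pi_1$, and
$$p_0(0)=\pi_1,\quad p_0'(0)=-\theta\pi_1(1-P_{11})<0,\quad p_1(0)=0,\quad p_1'(0)=\tfrac\theta2(\pi_1P_{12}+\pi_2P_{21})>0.$$

Put $\psi=\log(p_1/p_0)$ and $\alpha=-p_0'/(p_0\psi')$. Near zero, $\psi'(t)=1/t+O(1)$, so $\alpha$ is analytic at zero with $\alpha(0)=0$ and $\alpha'(0)>0$. Choose $t_1$ such that $\psi'>0$ and $\alpha'>0$ on $(0,t_1]$. On this interval,
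$$\lambda_a'=\psi'\cdot(a-\alpha).$$
For small $a$, therefore, $\lambda_a$ increases up to $t(a)=\alpha^{-1}(a)$, has a nondegenerate maximum there, and then decreases up to $t_1$.

As $a\to0$, we have $t(a)\asymp a$ and hence $\lambda_a(t(a))\to\log\pi_1$. On $[t_1,\infty]$, we have $\lambda_a\le(1-a)\log p_0$, and $p_0\le\pi_1-p_1$ is bounded away from $\pi_1$. So the maximum is global and unique for small $a$. ∎

### 7.4. Proof of Lemma 4.2

(a) A nonterminal state has $i\ge2$ lineages. The next event is a split in $S$ with probability at most $(i|S|\rho/2)/\binom i2\le|S|\rho$. A history with $k$ splits has at most $2k+1$ events, and the last is a merger. There are at most $4^k$ choices for the positions of the splits in the list, which gives the first factor.

Given the list of events, the holding times are independent exponentials with rates at most $(k+2)^2$. Any $j$ of the event times therefore have joint density at most $(k+2)^{2j}$. There are at most $(2k+1)^j$ ways to assign events to the intervals, which gives the second factor.

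(b) Both lineages carry every undeleted site. Consider the following history.

1. During $(t,t+w)$, the first lineage splits at the $k$ gaps, and then pieces with equal labels merge. These $r\le2k$ events occur in a prescribed order.
2. During each $J_i$, the lineage with label $i$ merges with the second lineage.
3. Nothing else happens before $t+2w$.

This history has the required outcome. Its event times range over a set of volume $(w^r/r!)s^j\ge w^{2k}s^j/(2k)!$. Its density is $(\rho/2)^k$ times the exponential of minus the integrated total rate. That rate never exceeds $(k+2)(k+2+\sum_\ell\rho_\ell)$. ∎

### 7.5. Proof of Lemma 4.3

For $U\in(0,1)$, let $T_U$ be constant on each block, with the value that $T$ takes a fraction $U$ of the way through that block. Then $T_U$ has at most $k$ jumps, and
$$\int_0^1\mathcal C(T_U)\,dU=\mathcal C(T).\tag{7.3}$$

Define a *fault* of $T_U$ to be either a boundary between a spacer and another block with no jump, or a gadget with no internal jump. Suppose there are $p$ faults, and $r$ gadgets with two internal jumps. The number of jumps is then $k_0-p+r\le k$.

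By (4.1), two blocks that share a time have total cost at least a constant times the smaller length times the squared difference of their levels. By (4.5), this is at least of order $N^9N^{-6}$ for a fault at a spacer. For the blocks $A$ and $B$ of a faulty gadget, it is at least of order $d/\delta\ge N^2$. Each block belongs to at most two faults, and $|E|\le3N/2$. Hence
$$\mathcal C(T_U)\ge|E|+3p\qquad\text{if }p\ge1.\tag{7.4}$$
If $p=0$, every gadget with one internal jump costs at least $1$, by (4.3) and (4.4). In that case $\mathcal C(T_U)\ge|E|-r$.

(a) If $k<k_0$, then $p\ge k_0-k$, and so $\mathcal C(T_U)\ge|E|+3(k_0-k)$. If $k\ge k_0$, both cases above give $\mathcal C(T_U)\ge|E|-(k-k_0)$. Now apply (7.3).

(b) The excess $\epsilon(U)=\mathcal C(T_U)-|E|$ is nonnegative and has integral at most $\eta$. Call $U$ *good* if $\epsilon(U)\le N^{-13}$. The other values of $U$ have measure at most $N^{13}\eta$.

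For good $U$, (7.4) forces $p=0$, and hence $r=0$. So $T_U$ has the same jump positions as $T^{\omega(U)}$ for some orientation $\omega(U)$. Applying (4.3) and (4.1) on each constant piece gives
$$\|T_U-T^{\omega(U)}\|_\infty\le(\epsilon(U)/\kappa)^{1/2}=o(\delta).\tag{7.5}$$

Suppose two good values $U,U'$ oriented an edge $\{u,v\}$ differently. Inside its gadget, $T$ would take four distinct values, near $t(a_u^-)$, $t(a_u)$, $t(a_v)$ and $t(a_v^+)$. All four differ from the values of $T_U$ on the two adjacent spacers. So $T$ would have at least five jumps between the points of those spacers sampled by $U$, whereas $T_U$ has three. Elsewhere $T$ has at least as many jumps as $T_U$. This contradicts $k=k_0$.

Thus all good $U$ give the same $\omega$, and $|T-T^\omega|=o(\delta)$ outside a set of measure at most $N^{25}\eta$. It follows that $T$ jumps within distance $2N^{25}\eta$ of each jump of $T^\omega$. These neighborhoods are disjoint, so they account for all jumps of $T$.

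Finally, some $U$ has $\epsilon(U)\le\eta$. For this $U$, the function $T_U$ has $k_0$ jumps, so its successive values are those of $T$. Now (7.5) gives the claim about values. ∎

### 7.6. Proof of Proposition 4.1

Identify $(T_\ell)$ with the step function equal to $T_\ell$ on $((\ell-1)/m,\ell/m]$. It can jump only at a gap where a split has occurred. Let $R$ be the number of splits.

*From sites to costs.* Put $t_-=t(a_0/2)$ and $\bar T=\max(T,t_-)$. Both $\log p_0$ and $\log p_1$ are bounded on $[t_-,\infty)$. Applying (4.6) to each constant run gives
$$\log\Phi(\bar T)=Z-m\,\mathcal C(\bar T)+O(R+1).\tag{7.6}$$

By (4.6), a run of at least $8/a_0$ sites has a proportion of ones in $[a_0/2,2a_0]$. By Lemma 4.1, raising its time to $t_-$ does not reduce its likelihood. A shorter run contributes at most $1$ to $\Phi(T)$ and at least a constant to $\Phi(\bar T)$. Therefore
$$\log\Phi(T)\le Z-m\,\mathcal C(\bar T)+O(R+1).\tag{7.7}$$

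*Upper bound.* Lemma 4.2(a) with $j=0$ gives $\mathbb P(R=k)\le(8L)^ke^{-2mk}$. Combining this with (7.7) and Lemma 4.3(a),
$$\mathbb E[\Phi;R=k]\le We^{O(k+1)}(8L)^ke^{-m|k-k_0|}.$$
Since $k_0=O(N)$ and $L\le N^{C+12}$, the sum over $k\ne k_0$ is at most $We^{-N^2/2}$.

Put $\eta=N^2/m$. On the event $\{R=k_0,\ \mathcal C(\bar T)>|E|+\eta\}$ there is an additional factor $e^{-N^2}$. So this event also contributes at most $We^{-N^2/2}$.

What remains is covered by the events $\mathcal E_\omega$ that $R=k_0$ and that $\bar T$ satisfies the conclusion of Lemma 4.3(b) for $\omega$. On $\mathcal E_\omega$:

- $T=\bar T$, because all values of $\bar T$ are close to $t_0>t_-$;
- every split is at a jump, so all splits lie in a fixed set of at most $N^{29}$ gaps;
- each of $j(\omega)$ fixed disjoint intervals of length $O(Nm^{-1/2})$ contains some $T_\ell$.

Lemma 4.2(a), Lemma 4.3(a) and (7.7) now give
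$$\mathbb E[\Phi;\mathcal E_\omega]\le Wm^{-j(\omega)/2}N^{O(N)}.\tag{7.8}$$
There are $2^{|E|}$ orientations, and the least value of $j(\omega)$ is $2N+1+\tau(G)$. Since $e^{-N^2/2}=o(m^{-2N})$, the upper bound follows.

*Lower bound.* Choose $\omega$ with $|\omega(E)|=\tau(G)$. Put $w=N^{-2}$ and $s=N^{-6}m^{-1/2}$. With probability at least $e^{-2t_0}$, no merger or split occurs before time $t_0-w$.

At that time apply Lemma 4.2(b), using the $k_0$ gaps nearest to the jumps of $T^\omega$. Give the segments positive labels according to their values under $T^\omega$, and assign the interval $[t,t+s]$ to the value $t$. These intervals are disjoint and lie in $[t_0,t_0+w]$. The history constructed in Section 7.4 has probability at least
$$e^{-2mk_0}m^{-j(\omega)/2}N^{-O(N)}.$$

On this history $R=k_0$ and $T=\bar T$. By (4.3) and Taylor's theorem, perturbing the values of $T^\omega$ adds $O(Hs^2)=O(1/m)$ to the cost. Rounding its jump positions adds $O(k_0/m)$. So (7.6) gives $\Phi\ge\exp\{Z-m|E|-O(N)\}$, and the lower bound follows. ∎

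### 7.7. Proof of Theorem 4.1

First let $n=2$, and put $\beta=1/(C+12)$, so that $L^\beta\le N$. By Proposition 4.1, an approximation of $q$ within a factor $\exp(L^\beta)$ determines $\tau(G)$ with error
$$O(N\log N/\log m)=O(N/C).$$
Choose $C$ so that this error is less than $\delta_0N/2$, and apply Theorem 2.1.

For $n>2$, append $n-2$ copies of the second sequence, and let $q'$ be the probability of the enlarged sample. Marginalization gives $q'\le q$.

For a lower bound, require that the first $n-2$ events, counting mutations, merge the lineages of the $n-1$ identical sequences. The total rate during these steps is $O(L)$, so this has probability at least $L^{-O(1)}$. What follows is the process for two sequences. Hence $q'\ge L^{-O(1)}q$. So $\log q'=\log q+o(N)$, and the same reduction applies. ∎

### 7.8. Proof of Theorem 4.2

In the instances just constructed, $|Z|=O(L)$ and $mN=O(L)$. By Proposition 4.1, their probabilities are at least $e^{-O(L)}$. Thus $O(L)$ bits give an approximation within a factor of two, and obtaining one is NP-hard by Section 7.7.

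Theorem 3.2 computes these bits in polynomial time from the quantities in (i), or from those in (ii). For (iii), insert $g-1$ unspecified sites in every gap of $\mathbf n$. The probability of the new sample at rate $\rho_0$ is $q(\mathbf n\mid g\rho_0)$, so Theorem 3.2(iii) applies. ∎

### 7.9. Proof of Corollary 4.1

The posterior has density $\Phi/q$ with respect to the prior. By Section 7.6, the complement of $\bigcup_\omega\mathcal E_\omega$ has posterior probability $o(1)$. By (7.8) and Proposition 4.1, the events $\mathcal E_\omega$ with $|\omega(E)|\ge\tau(G)+\delta_0N$ have total posterior probability at most $m^{-\delta_0N/2}N^{O(N)}$. This is $o(1)$ if $C$ is large.

On $\mathcal E_\omega$, the rounded time at the midpoint of a block $X$ identifies the orientation of its edge. The supposed sampler therefore yields a vertex cover of size less than $\tau(G)+\delta_0N$ with probability at least $1/3$. Accept if it yields a vertex cover of size less than $k+\delta_0N$. This solves the problem of Theorem 2.1 with one-sided error. ∎

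### 7.10. Proof of Lemma 5.1

Put $h=\log(1/\varepsilon)$ and $D_\infty=D(a_0,\infty)>0$. With $\psi$ as in Section 7.3, write
$$F(t)=\lambda_{a_0}(t)+\xi_1\psi(t)+h^{-1}\{\xi_2\psi(\varepsilon t)+\xi_3\lambda_{a_0}(\varepsilon t)\},$$
so that $a=a_0+\xi_1$, $a'=a_0+\xi_2/\xi_3$ and $\gamma=\xi_3/h$. The conditions
$$F'(s)=0,\qquad(h/\varepsilon)F'(s')=0,\qquad F(s')-F(s)=0$$
are linear in $(\xi_1,\xi_2,\xi_3)$.

First take $(s,s')=(t_0,t_0/\varepsilon)$. The functions $\psi(t)-\log t$ and $\lambda_a(t)-a\log t$ are analytic at zero. At infinity, $\psi$, $\lambda_a$ and their derivatives converge exponentially fast. As $\varepsilon\to0$, the system therefore converges to
$$\xi_1\psi'(t_0)=0,\qquad\xi_2\psi'(t_0)=0,\qquad\xi_1\{\psi(\infty)-\psi(t_0)\}+\xi_2+a_0\xi_3=D_\infty.$$
This limit is nonsingular. So for small $\varepsilon$ there is a unique solution, and it satisfies $a,a'\to a_0$ and $a_0\gamma h\to D_\infty$.

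Up to an additive constant, $-F$ equals $\Psi(t)=D(a,t)+\gamma D(a',\varepsilon t)$. We have $\Psi(t_0)=\Psi(t_0/\varepsilon)\to D_\infty$. Choose $M$ with $1/M<t_0<M$ so large that, for all $a$ near $a_0$,
$$D(a,t)>2D_\infty\ \text{ for }t\le1/M,\qquad D(a,t)>\tfrac34D_\infty\ \text{ for }t\ge M.$$
For small $\varepsilon$, consider four ranges.

1. On $(0,1/M]$, we have $\Psi>2D_\infty$.
2. On $[1/M,M]$, the function $\Psi$ converges to $D(a_0,\cdot)+D_\infty$ in $C^2$. The limit has a unique, nondegenerate minimum at $t_0$, and $\Psi'(t_0)=0$. So the same is true of $\Psi$ on this range.
3. On $[M,\varepsilon^{-1/2}]$, we have $\gamma D(a',\varepsilon t)\ge\gamma D(a',\varepsilon^{1/2})\to D_\infty/2$. So $\Psi>\frac65D_\infty$.
4. For $t=r/\varepsilon$ with $r\in[\varepsilon^{1/2},\infty]$, the difference $\gamma^{-1}\{\Psi(r/\varepsilon)-D(a,\infty)\}-D(a',r)$ tends to zero uniformly, together with its first two derivatives in $r$. As in range 2, the unique minimum on this range is at $r=t_0$, and it is nondegenerate.

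Thus $\Psi$ has exactly two global minima on $(0,\infty]$, both nondegenerate.

Now fix $\varepsilon$ and move $(s,s')$ slightly. The solution of the linear system changes smoothly. The points $s$ and $s'$ remain nondegenerate local minima of equal depth. Outside fixed neighborhoods of them, $\Psi$ stays uniformly above that depth, by range 1 and the compactness of $[1/M,\infty]$. This gives the stated bound. ∎

### 7.11. Proof of Theorem 5.1

Let $G$ and $m=N^C$ be as in Section 4.3, with $E$ nonempty. Fix a rational $\varepsilon$ small enough for Lemma 5.1. Find greedily a proper coloring $\chi:[N]\to\{0,1,2,3\}$, and put
$$t_u=\varepsilon^{-\chi(u)}t_0+uN^{-4}.$$

For an edge $e=\{u,v\}$ with $i=\chi(u)<j=\chi(v)$, apply Lemma 5.1 with $\varepsilon^{j-i}$ in place of $\varepsilon$ and $(s,s')=(\varepsilon^it_u,\varepsilon^it_v)$. The function $F_e(t)=F(\varepsilon^it)$ attains its maximum $F_e^*$ exactly at $t_u$ and $t_v$.

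Now $mF_e$ is a positive combination of the four functions $\log p_y(\varepsilon^it)$ and $\log p_y(\varepsilon^jt)$, with $y\in\{0,1\}$. These are the log-likelihoods of single sites with mutation parameter $\theta\varepsilon^i$ or $\theta\varepsilon^j$. Form a nonrecombining block in which the number of sites of each kind exceeds the corresponding coefficient by an amount in $[0,2]$.

Given a coalescence time $t$, the likelihood of this block is at most $e^{mF_e(t)}$. It is at least $e^{mF_e^*-O(1)}$ if $t$ is within $m^{-1/2}$ of $t_u$ or $t_v$. Join the $|E|$ blocks by gaps of parameter $\rho$. Then $L=O(mN)$. Put $W'=\exp(m\sum_eF_e^*)$ and $\tau=\tau(G)$.

*Upper bound.* The likelihood given the genealogy is at most $W'$. It is at most $W'e^{-N^2}$ unless every block coalesces within $\sigma=O(Nm^{-1/2})$ of the time $t_u$ of one of its endpoints. In that case these endpoints form a vertex cover. So at least $\tau$ of the disjoint intervals $[t_u-\sigma,t_u+\sigma]$ contain a merger.

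There are at most $2|E|\le3N$ lineages, so mergers occur at rate at most $5N^2$. By the Markov property and a union bound,
$$q\le W'\{e^{-N^2}+2^N(10N^2\sigma)^\tau\}\le W'm^{-\tau/2}N^{O(N)}.$$

*Lower bound.* Assign each block to one of its endpoints in a minimum vertex cover. Put $w=N^{-2}$ and $s=m^{-1/2}$. Treat the colors $i$ that occur in the cover in increasing order.

For color $i$, wait without a merger or split until time $\varepsilon^{-i}t_0-w$. Then apply Lemma 4.2(b), using one hotspot between each two consecutive undeleted blocks. Blocks assigned to a vertex $u$ of color $i$ receive a common label and the interval $[t_u,t_u+s]$. All other blocks receive label $0$.

While we wait there are two lineages, so the total rate is $O(N)$, and the total waiting time is bounded. The at most four applications of the lemma use $\tau$ intervals in all. Hence $q\ge W'm^{-\tau/2}N^{-O(N)}$.

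We have shown that
$$\log q=\log W'-\frac{\tau(G)}2\log m+O(N\log N).$$
The instance, and $\log W'$ to within $1$, are computable in polynomial time. The argument of Section 7.7, including the extension to $n>2$, completes the proof. ∎
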